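\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hbeta}{\hat\beta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Asymptotics for Hadamard Sketching by Deleting One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A least squares problem with $n$ observations and $p$ features can be compressed to $r$ observations by the subsampled randomized Hadamard transform (SRHT). Dobriban and Liu found that, when the three dimensions grow proportionally, this multiplies the estimation error by $(n-p)/(r-p)$, exactly as a uniformly random orthogonal projection does. Their argument rests on free probability. We give a short elementary proof. We delete the rows of the transformed data one at a time, and show by a single moment inequality that the leverage scores remain nearly equal. The Sherman--Morrison formula then gives the loss of accuracy. The proof applies to every design of full rank, establishes that the sketched problem is nonsingular with high probability, and also covers Haar projection and uniform sampling.
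\end{abstract}

\section{Introduction}

Sketching replaces a large regression problem by a smaller random one. The SRHT \citep{ailon,sarlos} is a standard choice because it can be applied quickly. \citet{dl} determined its statistical cost in the linear model when the dimensions are comparable. Their Theorem 2.4 states that the SRHT has the same limiting efficiencies as a Haar projection. This is the central result of their paper: combined with a Wishart calculation, it shows that the SRHT is more accurate than a Gaussian sketch.

Their proof first finds the whole limiting spectrum of the sketched Gram matrix, using the asymptotic freeness theorem of \citet{af}. It then extracts one number from that spectrum, the first inverse moment. Here we compute that number directly, by following what happens to least squares as observations are removed.

\subsection{Problem setup}

Let $Y=X\beta+\varepsilon$, where $X$ is a real $n\times p$ matrix of rank $p$, and the noise has mean zero and covariance $\sigma^2I_n$. For any matrix $V$ of full column rank, write
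$$G_V=(V^*V)^{-1},$$
where $V^*$ is the conjugate transpose. For a sketching matrix $S$, independent of the data, the full and sketched estimators are $\hbeta=G_XX^\top Y$ and $\hbeta_s=G_{SX}(SX)^*SY$. We allow complex $S$ in order to include the Fourier transform.

\paragraph{Error criteria}
We use the variance, prediction and out-of-sample efficiencies of \citet{dl}:
$$
VE=\frac{\E\|\hbeta_s-\beta\|^2}{\E\|\hbeta-\beta\|^2},\qquad
PE=\frac{\E\|X(\hbeta_s-\beta)\|^2}{\E\|X(\hbeta-\beta)\|^2},\qquad
OE=\frac{\E|x_t^\top\hbeta_s-y_t|^2}{\E|x_t^\top\hbeta-y_t|^2}.
$$
Here $(x_t,y_t)$ is an independent test point from the same linear model. The expectations are over the noise and the test point, so the efficiencies are functions of $X$ and $S$. We prove that they converge almost surely. Section \ref{sec:mean} shows that, for the SRHT, an unrestricted average over $S$ cannot be substituted for this.

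The \emph{proportional limit} is $n\to\infty$ with $p/n\to\gamma\in(0,1)$ and $r/n\to\xi\in(\gamma,1)$. As in the original theorem, $OE$ is studied under the \emph{random design model}: $X=Z\Sigma^{1/2}$, where $\Sigma$ is deterministic and positive definite, and $Z$ is the $n\times p$ corner of an array of iid variables with mean zero, variance one and finite fourth moment. The vector $x_t$ is distributed as a row of $X$.

\subsection{Our contributions}

We prove the SRHT theorem for all three efficiencies, all $0<\gamma<\xi<1$, and all real or complex Hadamard matrices. The Haar and uniform sampling theorems of \citet[Theorems 2.3 and 2.5]{dl} follow with a few more lines. We do not revisit their results on iid sketches or leverage sampling. Table \ref{tab} compares the two proofs.

\begin{table}[t]
\centering
\caption{Ingredients of the two proofs of the SRHT theorem.}
\label{tab}
\begin{tabular}{p{3.1cm}p{5.2cm}p{5.2cm}}
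\toprule
Task & \citet{dl} & This paper\\
\midrule
Randomized transform & Asymptotically liberating sequences & A moment bound for one entry\\
Subsampling & Free multiplicative convolution & One inequality for deleting a row\\
Finding the constant & Limit of a fixed point equation & A harmonic sum\\
Invertibility & Needs a further argument & Part of the same induction\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Where the formula comes from}
Suppose that $k$ rows remain and that all their leverage scores equal $p/k$. Deleting a random row then multiplies the variance of any fitted coefficient by $1+1/(k-p)$ on average. The product of these factors over $r<k\le n$ is $(n-p+1)/(r-p+1)$.

\paragraph{Technical contributions}
To make this a proof, we must show that the leverage scores stay nearly equal during order $n$ deletions. We measure the distance of the hat matrix from a multiple of the identity by a sum of powers of its entries. Lemma \ref{lem:step} says that one deletion increases this sum by a factor of at most $1+C/k$ in expectation. All the deletions together therefore cost only a constant factor.

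\paragraph{No spectral assumptions or estimates}
We do not need $X$ to have a limiting spectrum or a bounded condition number. We also avoid a gap in the spectral approach. Weak convergence of the spectrum does not control the trace of an inverse, which a single small eigenvalue can dominate. The Haar proof of \citet{dl}, to which their Hadamard proof refers, handles this by asserting that $SU$ has orthonormal columns when $U$ does. That is not true in general. Edge results for the Jacobi ensemble \citep{collins} repair the Haar case, but we know of no counterpart for the SRHT covering all $\xi>\gamma$. Our proof needs no such estimate.

\subsection{Related work}

\citet{lldp} compute the first two inverse moments of the limiting SRHT spectrum, again through \citet{af}. \citet{kunisky} finds the limiting spectrum of random subsets of incoherent tight frames by free probability and a combinatorial moment calculation. Our condition \eqref{eq:inc} is a single-moment form of his hypothesis. His theorem concerns weak convergence, and he lists the lower spectral edge as an open problem.

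\citet{tropp} bounds the extreme singular values of the SRHT when $r$ is at least of order $p\log p$. \citet{yangA} removes the logarithm for a transform with two rounds of randomization, with $r$ a large multiple of $p$. \citet{ew} give exact mean errors for Gaussian and Haar sketches, and report numerically that fast transforms behave like the latter.

The closest work in method concerns subset selection. \citet{dhm} and \citet{ab} remove rows greedily, and use the Sherman--Morrison formula to bound the growth of $\tr G_X$ by the factor $(n-p+1)/(r-p+1)$. \citet{dw} remove each row with probability proportional to one minus its leverage. For designs in general position, they show that this factor is then exact in expectation. We take the deletion process and the telescoping product from these papers. What we add is the control of leverage scores under \emph{uniform} deletion, and the concentration that follows from it. Stopping a random process when it first leaves a good region is a standard device \citep[e.g.,][]{wormald}.

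\section{Theoretical results}

We state one finite-sample theorem and then specialize it to each sketch. The proofs are in the appendix.

\subsection{Subsampled incoherent rotations}

Call a random $n\times n$ unitary matrix $\Omega$ \emph{incoherent}, with constant $C_0$, if for every fixed real orthogonal projection $\Pi$ and all $i,j$,
\begin{equation}\label{eq:inc}
\E\Big|(\Omega\Pi\Omega^*)_{ij}-\frac{\tr\Pi}{n}\,\delta_{ij}\Big|^{20}\le C_0\,n^{-10}.
\end{equation}
Thus the entries fluctuate on the scale $n^{-1/2}$. The exponent $20$ is chosen only to make the failure probability below summable.

\begin{theorem}[Subsampled incoherent rotation]\label{thm:gen}
Let $\Omega$ be incoherent, and let $S$ consist of $r$ of its rows, chosen uniformly without replacement and independently of $\Omega$. Suppose that $p\ge2$ and $p+2an\le r\le n$ for some $a>0$. Fix a real $n\times p$ matrix $X$ of rank $p$ and a real positive semidefinite $p\times p$ matrix $M\ne0$. With probability at least $1-Cn^{-2}$, the matrix $SX$ has rank $p$ and
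$$
\left|\frac{\tr(MG_{SX})}{\tr(MG_X)}-\frac{n-p}{r-p}\right|\le Cn^{-1/10}.
$$
The constant $C$ depends only on $a$ and $C_0$.
\end{theorem}

The proof first shows that the leverage scores stay nearly equal as rows are deleted. It then adds up the changes in the logarithm of the variance.

\subsection{Subsampled randomized Hadamard transform}

Let $H$ be a deterministic unitary matrix with $|H_{ij}|=n^{-1/2}$, such as the normalized Walsh--Hadamard or Fourier matrix. The SRHT is $S=BHDP$, with its zero rows removed. Here $B$ is diagonal with iid Bernoulli$(r/n)$ entries, $D$ is diagonal with iid uniform signs, and $P$ is a uniform permutation matrix. The three are independent.

\begin{theorem}[Hadamard projection]\label{thm:srht}
Let $S$ be an SRHT, and let $X$ be any sequence of deterministic designs of full column rank. In the proportional limit, almost surely, $SX$ has full column rank for all large $n$, and
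$$
\lim VE=\lim PE=\frac{1-\gamma}{\xi-\gamma}.
$$
Under the random design model, almost surely,
$$
\lim OE=\frac{1-\gamma}{1-\gamma/\xi}.
$$
\end{theorem}

The only property of $HDP$ that the proof uses is \eqref{eq:inc}. For comparison, a Gaussian sketch has limiting variance efficiency $1+(1-\gamma)/(\xi-\gamma)$ \citep[Theorem 2.1]{dl}, which is larger by one.

\subsection{Haar projection and uniform sampling}

A Haar orthogonal matrix is also incoherent. If the law of the design is rotation invariant, we may regard the rotation as having been applied already.

\begin{theorem}[Haar projection and uniform sampling]\label{thm:haar}
The conclusions of Theorem \ref{thm:srht} hold when $S$ consists of $r$ rows of a Haar orthogonal matrix. They also hold for $S=B$, provided that $X$ is random, has full column rank almost surely, and has the same law as $OX$ for every fixed orthogonal $O$.
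\end{theorem}

\section*{Discussion}

To extend these limits to another fast orthogonal transform, it is enough to check \eqref{eq:inc}. We have not optimized the rate $n^{-1/10}$. The argument controls $G_{SX}$ in prescribed directions, and does not locate its largest eigenvalue. It would be interesting to know whether a similar potential function can do so.

\appendix
\numberwithin{equation}{section}
\section{Appendix}

\subsection{Mathematical background}

Throughout, $q=20$, and $|A|_q=(\sum_{i,j}|A_{ij}|^q)^{1/q}$ is the entrywise norm. The letter $C$ denotes a constant that may change from line to line. Such constants, and those in $O(\cdot)$, depend only on $a$ and $C_0$.

The Hessian of $z\mapsto|z|^q$ on $\mathbb C=\mathbb R^2$ has norm at most $q(q-1)|z|^{q-2}$. Taylor's formula therefore gives
$$|f+w|^q\le|f|^q+q|f|^{q-2}\operatorname{Re}(\bar fw)+C(|f|^{q-2}|w|^2+|w|^q).$$
Take $f$ fixed and $w=\Delta-\E\Delta$, where $\Delta$ is a bounded complex random variable. The linear term has mean zero, and $\E|w|^s\le2^s\E|\Delta|^s$ for $s\ge1$. Hence
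\begin{equation}\label{eq:taylor}
\E|f+\Delta-\E\Delta|^q\le|f|^q+C\,\E\big(|f|^{q-2}|\Delta|^2+|\Delta|^q\big).
\end{equation}

The proof of Theorem \ref{thm:gen} uses none of the classical facts listed next. The first three serve to check \eqref{eq:inc}. The fourth gives the test error of least squares without sketching, and is needed only for $OE$.

\begin{itemize}
\item[(F1)] A real polynomial $f$ of degree at most two in independent uniform signs satisfies $\E|f|^q\le(q-1)^q(\E f^2)^{q/2}$ \citep[Theorem 9.21]{od}.
\item[(F2)] If a real function $f$ of a uniform permutation of $n$ points changes by at most $c$ under any transposition, then $\PP(|f-\E f|\ge t)\le2e^{-t^2/(2nc^2)}$. This is Azuma's inequality for the martingale that reveals the permutation one value at a time \citep{maurey}.
\item[(F3)] If $f$ is a $1$-Lipschitz function of a uniform unit vector in $\mathbb R^n$, then $\PP(|f-\E f|\ge t)\le2e^{-cnt^2}$ for an absolute constant $c>0$ \citep[Theorem 5.1.4]{versh}.
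\item[(F4)] In the random design model, almost surely, $Z^\top Z$ is eventually invertible and $\tr[(Z^\top Z)^{-1}]\to\gamma/(1-\gamma)$. This follows from the Marchenko--Pastur and Bai--Yin theorems \citep[Chapters 3 and 5]{bs}.
\end{itemize}

\subsection{Finite-sample results for deleting one row}

Let $V$ be a $k\times p$ matrix of rank $p$, with rows $v_1^*,\dots,v_k^*$. Its \emph{hat matrix} $K=VG_VV^*$ is the orthogonal projection onto its column space, and the $K_{ll}$ are its \emph{leverage scores}. Let $V^{(l)}$ be $V$ without row $l$. If $K_{ll}<1$, the Sherman--Morrison formula shows that $V^{(l)}$ has rank $p$ and
\begin{equation}\label{eq:sm}
G_{V^{(l)}}=G_V+\frac{G_Vv_lv_l^*G_V}{1-K_{ll}}.
\end{equation}
Define the potential
$$
\Phi(V)=\Big|K-\frac{p}{k+1}I_k\Big|_q^q.
$$
Centering at $p/(k+1)$, rather than $p/k$, makes a cancellation in the next proof exact.

\begin{lemma}[Change in the potential]\label{lem:step}
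Suppose that every leverage score of $V$ is at most $1-a$, where $a>0$. If $l$ is uniform on $\{1,\dots,k\}$, then
$$\E\,\Phi(V^{(l)})\le(1+C/k)\,\Phi(V).$$
\end{lemma}

\begin{proof}
Put $h=p/(k+1)$ and $R=K-hI$. Then $h\le\tr K/k\le1-a$. Since $K$ is an orthogonal projection,
\begin{equation}\label{eq:R}
R^2=(1-2h)R+h(1-h)I,\qquad\|R\|_{\mathrm{op}}\le1.
\end{equation}
In particular, every row and column of $R$ has Euclidean norm at most one.

For all $i,j$, let $\Delta_{ij}=R_{il}R_{lj}/(1-K_{ll})$. By \eqref{eq:sm}, the hat matrix of $V^{(l)}$ has entries $K_{ij}+\Delta_{ij}$, for $i,j\ne l$. Its centering constant is $p/k=h+h/k$. Adding the nonnegative terms with $i=l$ or $j=l$, we get
\begin{equation}\label{eq:new}
\Phi(V^{(l)})\le|F+\Delta-\E\Delta|_q^q,\qquad\text{where }F=R-\frac hkI+\E\Delta.
\end{equation}

\emph{The mean.} Let $\Lambda$ be diagonal with $\Lambda_{ll}=R_{ll}/(1-K_{ll})$. Then $1/(1-K_{ll})=(1+\Lambda_{ll})/(1-h)$, so $\E\Delta=(R^2+R\Lambda R)/(k(1-h))$. By \eqref{eq:R}, the multiples of the identity in $F$ cancel:
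$$
F=R+\frac{(1-2h)R+R\Lambda R}{k(1-h)}.
$$
The $\ell^q$ norm of a row of $R\Lambda R$ is at most its Euclidean norm, which is at most that of the same row of $R\Lambda$. Jensen's inequality, with weights $|R_{il}|^2$ of total mass at most one, now gives
$$
|R\Lambda R|_q^q\le\sum_i\Big(\sum_l|R_{il}|^2\Lambda_{ll}^2\Big)^{q/2}
\le\sum_{i,l}|R_{il}|^2|\Lambda_{ll}|^q
\le\sum_l|\Lambda_{ll}|^q\le a^{-q}|R|_q^q.
$$
Therefore $|F|_q\le(1+C/k)|R|_q$.

\emph{The fluctuation.} We have $|\Delta_{ij}|\le|R_{il}||R_{lj}|/a$ and $|R_{lj}|\le1$. Since $s^{q-2}t^2\le s^q+t^q$ for $s,t\ge0$,
$$
|F_{ij}|^{q-2}|\Delta_{ij}|^2+|\Delta_{ij}|^q\le C\big(|F_{ij}|^q+|R_{il}|^q\big)|R_{lj}|^2.
$$
Applying \eqref{eq:taylor} to each entry in \eqref{eq:new} yields
$$
\E\,\Phi(V^{(l)})\le|F|_q^q+\frac Ck\sum_{i,j,l}\big(|F_{ij}|^q+|R_{il}|^q\big)|R_{lj}|^2
\le|F|_q^q+\frac Ck\big(|F|_q^q+|R|_q^q\big).
$$
In the last step we summed $|R_{lj}|^2$ over $l$ in the first term, and over $j$ in the second. The bound on $|F|_q$ completes the proof.
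\end{proof}

The effect of a deletion on the variance of $x^\top\hbeta$ can also be written in terms of leverage scores.

\begin{lemma}[Change in a variance]\label{lem:var}
Let $0\ne x\in\mathbb R^p$, and let the columns of $N\in\mathbb R^{p\times(p-1)}$ be a basis of $x^\perp$. Let $\tilde K$ be the hat matrix of $VN$, and put $u_l=K_{ll}-\tilde K_{ll}$. Then $u_l\ge0$, $\sum_lu_l=1$, and whenever $K_{ll}<1$,
$$
\frac{x^\top G_{V^{(l)}}x}{x^\top G_Vx}=1+\frac{u_l}{1-K_{ll}}.
$$
\end{lemma}

\begin{proof}
The vector $g=VG_Vx$ lies in the column space of $V$. It satisfies $(VN)^*g=N^\top x=0$ and $\|g\|^2=x^\top G_Vx>0$. Thus $K-\tilde K=gg^*/\|g\|^2$, and $u_l=|g_l|^2/\|g\|^2$. Since $g_l=v_l^*G_Vx$, the formula follows from \eqref{eq:sm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

Put $\rho=n^{-1/4}$. By enlarging $C$, we may assume that $n$ is large; in particular, $1/r\le\rho\le a/2$. Start from $V_n=\Omega X$. For $k=n,\dots,r+1$, obtain $V_{k-1}$ from $V_k$ by deleting a uniformly chosen row $l_k$. Then $G_{V_n}=G_X$, and $V_r$ has the law of $SX$, up to the order of its rows. Note that $p/k\le1-2a$ for $r\le k\le n$.

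\paragraph{Step 1: the leverage scores stay nearly equal}
Call $V_k$ \emph{balanced} if it has full column rank and $\Phi(V_k)\le\rho^q$. Its leverage scores are then within $\rho$ of $p/(k+1)$, and so
\begin{equation}\label{eq:bal}
|K_{ll}-p/k|\le2\rho,\qquad K_{ll}\le1-a.
\end{equation}
Thus Lemma \ref{lem:step} applies to a balanced $V_k$, and $V_{k-1}$ has full rank whichever row is deleted.

Let $\tau$ be the first index in the sequence $n,n-1,\dots,r$ at which $V_k$ is not balanced, with $\tau=r$ if there is none. The matrix $V_\tau$ has full rank, because it either equals $V_n$ or has a balanced predecessor. Conditioning on the past, Lemma \ref{lem:step} gives
$$\E\,\Phi(V_{\max(k-1,\tau)})\le(1+C/k)\,\E\,\Phi(V_{\max(k,\tau)}),\qquad r<k\le n.$$
The hat matrix of $V_n$ is $\Omega\Pi\Omega^*$, where $\Pi$ is that of $X$. By \eqref{eq:inc} and $|p/n-p/(n+1)|\le1/n$, we have $\E\,\Phi(V_n)\le Cn^{-8}$. Since $r\ge2an$,
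$$\E\,\Phi(V_\tau)\le e^{Cn/r}\,\E\,\Phi(V_n)\le Cn^{-8}.$$
If some $V_k$ is not balanced, then $\Phi(V_\tau)>\rho^q=n^{-5}$. Markov's inequality gives
\begin{equation}\label{eq:all}
\PP(V_n,\dots,V_r\text{ are all balanced})\ge1-Cn^{-3}.
\end{equation}

\paragraph{Step 2: adding up the changes}
Fix $x$ and $N$ as in Lemma \ref{lem:var}. Step 1 applies equally to the design $XN$, with $p-1$ in place of $p$. So \eqref{eq:all} also holds for the matrices $V_kN$.

When both $V_k$ and $V_kN$ are balanced, the weights of Lemma \ref{lem:var} for $V_k$ satisfy $u_l\le2\rho+1/(k+1)\le3\rho$. In that case put $\zeta_k=k\,u_{l_k}/(k-p)$. By that lemma and \eqref{eq:bal},
\begin{equation}\label{eq:log}
\log\frac{x^\top G_{V_{k-1}}x}{x^\top G_{V_k}x}=(1+O(\rho))\,\zeta_k.
\end{equation}
Otherwise put $\zeta_k=1/(k-p)$. In both cases $0\le\zeta_k\le b:=3\rho/(2a)$. Because the weights sum to one, the conditional mean of $\zeta_k$, given $\Omega$ and the earlier deletions, is exactly $1/(k-p)$. These means add up to
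$$
\mu=\sum_{k=r+1}^n\frac1{k-p}=\log\frac{n-p}{r-p}+O(1/n),\qquad\mu\le\frac1{2a}.
$$

If $|\lambda|b\le1$, then $e^{\lambda\zeta_k}\le1+(\lambda+\lambda^2b)\zeta_k$. Taking conditional expectations one at a time gives
$$\E\exp\Big(\lambda\Big(\sum_k\zeta_k-\mu\Big)\Big)\le\exp(\lambda^2b\mu).$$
For large $n$ we may take $\lambda=\pm n^{1/8}$, and the right side is then bounded. By Markov's inequality, $|\sum_k\zeta_k-\mu|\le n^{-1/10}$ except with probability $C\exp(-n^{1/40})$. Now sum \eqref{eq:log} over $k$ and exponentiate. With probability at least $1-Cn^{-3}$, the matrix $V_r$ has full rank and
\begin{equation}\label{eq:dir}
x^\top G_{V_r}x=\Big(\frac{n-p}{r-p}+O(n^{-1/10})\Big)\,x^\top G_Xx.
\end{equation}

The constants do not depend on $x$. Write $M=\sum_jx_jx_j^\top$, with at most $p$ nonzero real vectors $x_j$. By a union bound, \eqref{eq:dir} holds for all of them with probability at least $1-Cn^{-2}$. Summing over $j$ proves the theorem. \qed

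\subsection{Proof of Theorem \ref{thm:srht}}\label{sec:srht}

\paragraph{Incoherence}
Let $\Omega=HDP$ and $D=\diag(d_1,\dots,d_n)$. Write $(P\Pi P^\top)_{st}=\Pi_{\pi(s)\pi(t)}$, where $\pi$ is a uniform permutation. Then
$$
(\Omega\Pi\Omega^*)_{ij}=\sum_sH_{is}\overline{H_{js}}\,\Pi_{\pi(s)\pi(s)}
+\sum_{s\ne t}H_{is}\overline{H_{jt}}\,\Pi_{\pi(s)\pi(t)}\,d_sd_t.
$$
The first sum has mean $\delta_{ij}\tr\Pi/n$. As $0\le\Pi_{ss}\le1$, a transposition changes it by at most $2/n$. By (F2), its centered $q$-th moment is $O(n^{-q/2})$. Given $\pi$, the second sum is a quadratic polynomial in the signs, with second moment at most $2n^{-2}\sum_{s,t}\Pi_{st}^2\le2/n$. By (F1), its $q$-th moment is also $O(n^{-q/2})$. In both cases we treat real and imaginary parts separately. This proves \eqref{eq:inc} with an absolute constant.

\paragraph{The trace ratio}
Let $\tilde r=\tr B$. By Hoeffding's inequality, $|\tilde r-r|\le n^{2/3}$ except with probability $2\exp(-2n^{1/3})$. Given $\tilde r$, the retained rows form a uniform subset of that size. For large $n$ we can thus apply Theorem \ref{thm:gen} conditionally, with $\tilde r$ rows and $a=(\xi-\gamma)/4$. Outside an event of probability $O(n^{-2})$, the matrix $SX$ has full rank and
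\begin{equation}\label{eq:ratio}
\frac{\tr(MG_{SX})}{\tr(MG_X)}=\frac{n-p}{r-p}+O(n^{-1/10}).
\end{equation}
By the Borel--Cantelli lemma, the ratio tends almost surely to $(1-\gamma)/(\xi-\gamma)$. The constants are uniform in $X$ and $M$, so this remains true when they are random and independent of $S$.

\paragraph{The efficiencies}
We have $\hbeta_s-\beta=G_{SX}(SX)^*S\varepsilon$ and $SS^*=I$. Hence $\hbeta_s$ is unbiased with covariance $\sigma^2G_{SX}$, while $\hbeta$ is unbiased with covariance $\sigma^2G_X$. It follows that
$$
VE=\frac{\tr G_{SX}}{\tr G_X},\qquad
PE=\frac{\tr(X^\top XG_{SX})}{\tr(X^\top XG_X)},\qquad
OE=\frac{1+\tr(\Sigma G_{SX})}{1+\tr(\Sigma G_X)}.
$$
The choices $M=I_p$ and $M=X^\top X$ give the limits of $VE$ and $PE$. In the random design model, $\tr(\Sigma G_X)=\tr[(Z^\top Z)^{-1}]\to\gamma/(1-\gamma)$ by (F4). The choice $M=\Sigma$ then gives $\tr(\Sigma G_{SX})\to\gamma/(\xi-\gamma)$, and so
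$$
OE\to\frac{1+\gamma/(\xi-\gamma)}{1+\gamma/(1-\gamma)}=\frac{1-\gamma}{1-\gamma/\xi},
$$
as claimed. \qed

\subsection{Proof of Theorem \ref{thm:haar}}

Let $\Omega$ be Haar orthogonal, and put $K=\Omega\Pi\Omega^\top$. For a fixed unit vector $w$, the quantity $w^\top Kw=\|\Pi\Omega^\top w\|^2$ is a $2$-Lipschitz function of a uniform unit vector, with mean $\tr\Pi/n$. By (F3), its centered $q$-th moment is $O(n^{-q/2})$. Taking $w=e_i$ gives \eqref{eq:inc} on the diagonal. For $i\ne j$, use $2K_{ij}=w_+^\top Kw_+-w_-^\top Kw_-$, where $w_\pm=(e_i\pm e_j)/\sqrt2$. Any $r$ rows of $\Omega$ have the same law, so Theorem \ref{thm:gen} gives \eqref{eq:ratio}. The limits follow as in Section \ref{sec:srht}.

For uniform sampling, take $\Omega$ Haar and independent of $X$ and $B$. By invariance, the pair $(X^\top BX,\,X^\top X)$ has the same law as $(X^\top\Omega^\top B\Omega X,\,X^\top X)$. The three trace ratios are functions of this pair. They therefore satisfy \eqref{eq:ratio} with the same probability as for the sketch $B\Omega$, to which Section \ref{sec:srht} applies. \qed

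\subsection{Averaging over the sketch}\label{sec:mean}

Some displays in the Hadamard proof of \citet{dl} take an expectation over $S$ as well. By \eqref{eq:ratio}, the averages of $VE$ and $PE$ have the stated limits once an event of probability $O(n^{-2})$ is excluded. Some exclusion is necessary, since $B=0$ has positive probability.

It is not enough to exclude only the sketches for which $SX$ is rank deficient. Let $H$ be real, let $p\le r<n$ and $0<t<1$, and let $V$ have the orthonormal columns
$$e_1,\ \dots,\ e_{p-1},\ te_p+\sqrt{1-t^2}\,e_n.$$
Put $X=\sqrt n\,H^\top V$. Then $X^\top X/n=I_p$, so the spectral hypothesis of the original theorem holds. Consider the event that $D=P=I$ and $B$ selects exactly the first $r$ rows. Its probability is positive and does not depend on $t$. On this event $SX$ has full rank, and $VE=PE=(p-1+t^{-2})/p$. If $t=t_n$ tends to zero fast enough, the averages over the full-rank sketches diverge. \citet{yangB} observes the same effect of finite support for the randomized SVD.

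\end{document}
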